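\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Fs}{\mathbb{F}_p^{\times}}
\newcommand{\ph}{\varphi}
\newcommand{\ta}{\widehat{\ph_a}}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\baselineskip=17pt

\title[The maximum of partial sums of trace functions]{A short proof of the
double exponential law for the maximum of partial sums of trace functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
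Autissier, Bonolis and Lamzouri proved that the maximum of partial sums has a
double exponential tail in certain families of $m$-periodic functions, including
those attached to Kloosterman and Birch sums. We give a short and elementary proof
of their theorem. The upper bound comes from the autocorrelations of the Fourier
transform, and the lower bound from a single weighted first moment. No information
on short sums is needed, so two of the four original hypotheses can be dropped, and
the range of uniformity is slightly longer. In particular, the theorem now applies
to the one-parameter family of Kloosterman sums.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ph:\mathbb{Z}\to\mathbb{C}$ be periodic with period $m\ge 2$, and write
$e(z)=\exp(2\pi i z)$. The maximum of the partial sums of $\ph$ and its normalized
Fourier transform are
$$
\M(\ph)=\max_{0\le x<m}\Big|\sum_{0\le n\le x}\ph(n)\Big|
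\qquad\text{and}\qquad
\widehat{\ph}(h)=\frac{1}{\sqrt m}\sum_{n=0}^{m-1}\ph(n)e(hn/m).
$$
When $\widehat\ph$ is bounded, the P\'olya--Vinogradov method gives
$\M(\ph)\ll\sqrt m\log m$. In many arithmetic families $\M(\ph)$ is typically of
size $\sqrt m$, and one would like to know how often it exceeds $V\sqrt m$. For
Dirichlet characters to a prime modulus, Bober, Goldmakher, Granville and
Koukoulopoulos \cite{BGGK} found that this frequency decays double exponentially
in $V$.

For the partial sums of the Birch and Kloosterman phases $e((n^3+an)/p)$ and
$e((an+b\overline n)/p)$, where $p$ is prime and $n\overline n\equiv1\pmod p$, the
limiting distribution was determined by Kowalski and Sawin \cite{KoSa}. Uniform
estimates for large values were then obtained by Lamzouri \cite{La} and Bonolis
\cite{Bo}. Autissier, Bonolis and Lamzouri \cite[Theorem 1.2]{ABL} proved that in
both families the frequency is $\exp(-\exp(\pi V/2+O(1)))$, as a case of a general
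theorem on periodic functions. Their upper bound combines the exact solution of an
extremal problem, a maximal inequality for short sums, and a discretization of the
maximum at every dyadic scale. Their lower bound requires an asymptotic formula for
a Laplace transform, its transfer from a random model to the family, and the
saddle-point method. Recently Lebreton \cite{Le} refined the upper bound and thereby
identified the term $O(1)$ asymptotically. He takes the lower bound from \cite{ABL},
and he also needs a hypothesis on short sums.

In this paper we give a short proof of the general theorem of \cite{ABL}. Short
sums play no part in it, so we can treat Kloosterman sums without averaging over
$b$. For this family the hypothesis on short sums is listed as open in
\cite[Section 1.2]{Le}.

\begin{cor}\label{Kloo}
Let $p$ be a large prime. Put $\ph_a(n)=e((an+\overline n)/p)$ if $p\nmid n$, and
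$\ph_a(n)=0$ otherwise. There is an absolute constant $B$ such that, uniformly for
$B\le V\le(2/\pi)(\log\log p-\log\log\log p)-B$,
$$
\frac{1}{p-1}\big|\{a\in\Fs:\M(\ph_a)>V\sqrt p\}\big|
=\exp\Big(-\exp\Big(\frac{\pi}{2}V+O(1)\Big)\Big).
$$
\end{cor}

We keep the outline of \cite{La} and \cite{ABL}: the partial sums are expanded in a
Fourier series, low and high frequencies are separated, and large values are sought
at $x=m/2$. The simplification comes from two devices, both classical in other
settings.

The first is to bound the square of a trigonometric polynomial by the
autocorrelations of its coefficients. This is Weyl--van der Corput differencing, and
it is applied to random Fourier series in the Paley--Wiener construction of Brownian
motion (see \cite[Section 1.5]{IM}). Here it removes the maximum \emph{before} we
average over the family. The error in the moments is therefore never multiplied by a
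number of sample points. That loss is the reason for the three cases and the
estimates for short sums in \cite{ABL}.

The second is to average the half sum against a nonnegative polynomial weight, in
the spirit of Riesz products and of Soundararajan's resonance method \cite{So}.
Bonolis \cite{Bo} used polynomial minorants to prescribe the signs of many
Kloosterman sums, and Dong, Zhao and Zhou \cite{DZZ} use a Dirichlet polynomial
weight to bound the frequency of large zeta sums from below. Our weight is an
explicit product of linear factors. Their multiplicities decrease with the frequency
in such a way that total degree $O(k)$ produces values of size
$(N/\pi)\log k-O(1)$, where $N$ is the bound for the Fourier transform. This
replaces the Laplace transform and the saddle-point method.

\subsection{The general theorem}
Let $\F=\{\ph_a\}_{a\in\Omega_m}$ be a family of $m$-periodic complex valued
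functions indexed by a non-empty finite set, and put
$$
\Phi_\F(V)=\frac{1}{|\Omega_m|}\big|\{a\in\Omega_m:\M(\ph_a)>V\sqrt m\}\big|.
$$
We fix constants $N,\eta,A>0$ and $C_1>1$, and make two assumptions.

\smallskip
\noindent\textbf{Assumption I. Bounded real Fourier transform.}
Every value $\ta(h)$ lies in $[-N,N]$.

\smallskip
\noindent\textbf{Assumption II. Joint moments.}
There are independent copies $X_h$ $(h\in\mathbb{Z}\setminus\{0\})$ of a random
variable $X$ with values in $[-N,N]$ such that
$$
\frac{1}{|\Omega_m|}\sum_{a\in\Omega_m}\ta(h_1)\cdots\ta(h_k)
=\ex(X_{h_1}\cdots X_{h_k})+O\big(C_1^km^{-\eta}\big)
$$
whenever $1\le k\le\log m/\log\log m$ and $h_1,\dots,h_k$ are non-zero integers in
$(-m/2,m/2]$. Moreover,
\begin{itemize}
\item[(a)] $\pr(X>N-\varepsilon)\gg\varepsilon^A$ for $0<\varepsilon\le1$;
\item[(b)] all odd moments of $X$ vanish.
\end{itemize}

\smallskip
From now on all constants, including the one hidden in the words ``$m$ is large'',
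may depend on $N,\eta,A,C_1$ and the implied constants in Assumption II, but on
nothing else.

\begin{thm}\label{Main}
Let $m$ be large, and suppose that $\F$ satisfies Assumptions I and II. There is a
constant $B$ such that, uniformly for
$B\le V\le(N/\pi)(\log\log m-\log\log\log m)-B$,
$$
\Phi_\F(V)=\exp\Big(-\exp\Big(\frac{\pi}{N}V+O(1)\Big)\Big).
$$
\end{thm}

\begin{rem}
This contains all three cases of \cite[Theorem 1.2]{ABL}. Each of them includes
Assumptions I and II (numbered 2 and 3 there) with $\eta\ge1/2$. They also require
$\|\ph_a\|_\infty\ll1$ when $\eta\le1$, and an average bound for short sums when
$\eta=1/2$. The range in that theorem has $2\log\log\log m$ in place of
$\log\log\log m$; for the upper bound, the longer range was already noted in
\cite{ABL}. We do not recover the finer information on the term $O(1)$ given by
\cite[Theorem 1.6]{ABL} and \cite{Le}.
\end{rem}

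In Section \ref{KeySec} we deduce Theorem \ref{Main} from three propositions, which
are proved in Sections \ref{LowSec}, \ref{HighSec} and \ref{WeightSec}. These
sections use no result from the works cited above. Section \ref{KlooSec} treats
Kloosterman sums and is not part of the proof of the theorem.

\section{Proof of Theorem \ref{Main}: The three ingredients}\label{KeySec}

Dividing $\ph_a$, $X$ and $V$ by $N$ changes only the constants in the assumptions,
so we suppose that $N=1$. We give $\Omega_m$ the uniform probability measure, regard
$Y_h=\ta(h)$ as a random variable with values in $[-1,1]$, and write
$\|\cdot\|_q$ for the $L^q$ norm on $\Omega_m$. Let $L$ be the largest integer less
than $m/2$, and let $\mathbf X=(X_h)$ and $\mathbf Y=(Y_h)$, where
$1\le|h|\le L$. Put
$$
K=\min\Big(1,\frac\eta2\Big)\frac{\log m}{\log\log m}
\quad\text{and}\quad\Delta=m^{-\eta/2},
\quad\text{so that}\quad\Delta\le(\log m)^{-K}.
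$$
Since $C_1^K=m^{o(1)}$, the error in Assumption II is at most $\Delta$ for $k\le K$
and large $m$. Hence every real polynomial $P$ of degree at most $K$ satisfies
\begin{equation}\label{Transfer}
|\ex P(\mathbf Y)-\ex P(\mathbf X)|\le\ell(P)\Delta,
\end{equation}
where $\ell(P)$ is the sum of the absolute values of the coefficients of $P$. Note
that $\ell(PQ)\le\ell(P)\ell(Q)$.

Next we recall P\'olya's expansion. For $1\le j\le m$, Fourier inversion gives
$$
\frac{1}{\sqrt m}\sum_{0\le n<j}\ph_a(n)
=\sum_{1\le|h|\le L}\frac{1-e(-hj/m)}{m(1-e(-h/m))}\,Y_h+O(1),
$$
the error accounting for $h=0$ and $h=m/2$. In this sum
$1/(m(1-e(-h/m)))=1/(2\pi ih)+O(1/m)$, so the right side is $-iF(-j/m)+O(1)$, where
$$
F(\alpha)=\frac{1}{2\pi}\sum_{1\le|h|\le L}\frac{1-e(\alpha h)}{h}\,Y_h .
$$
As $F$ has period $1$ and $|F'|\le m$, it follows that
\begin{equation}\label{Polya}
\frac{\M(\ph_a)}{\sqrt m}=\max_{\alpha\in\mathbb R}|F(\alpha)|+O(1).
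\end{equation}

The first two ingredients bound the low and the high frequencies of $F$. The third
produces large values of the real number $F(1/2)$. Throughout, $k$ is a positive
integer.

\begin{pro}\label{Low}
For all $\alpha\in\mathbb R$ and all $y_h\in[-1,1]$ we have
$$
\Big|\sum_{1\le|h|\le k}\frac{1-e(\alpha h)}{h}\,y_h\Big|\le2\log k+O(1).
$$
\end{pro}

\begin{pro}\label{High}
If $k\le K/4$, then $\|T_k\|_{4k}\ll1$, where
$$
T_k=\max_{\alpha\in\mathbb R}
\Big|\sum_{k<|h|\le L}\frac{1-e(\alpha h)}{h}\,Y_h\Big|.
$$
\end{pro}

\begin{pro}\label{Weight}
There is a constant $C_2$ such that for all $k\le K/5$ we have
$$
\pr\Big(F(1/2)>\frac1\pi\log k-C_2\Big)\gg e^{-6k}.
$$
\end{pro}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $k\le K/5$. By \eqref{Polya} and Proposition \ref{Low},
$$
F(1/2)-O(1)\le\frac{\M(\ph_a)}{\sqrt m}\le\frac1\pi\log k+T_k+O(1).
$$
Markov's inequality gives $\pr(T_k>e\|T_k\|_{4k})\le e^{-4k}$. Thus Propositions
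\ref{High} and \ref{Weight} yield a constant $C>0$ such that
$$
\Phi_\F\Big(\frac1\pi\log k+C\Big)\le e^{-4k}
\qquad\text{and}\qquad
\Phi_\F\Big(\frac1\pi\log k-C\Big)\ge e^{-Ck}.
$$
Given $C\le V\le\frac1\pi\log(K/10)-C$, take $k=\lfloor e^{\pi(V-C)}\rfloor$ in the
first inequality and $k=\lceil e^{\pi(V+C)}\rceil$ in the second. Both integers lie
in $[1,K/5]$ and are $\asymp e^{\pi V}$. Since $\Phi_\F$ is non-increasing, we obtain
$-\log\Phi_\F(V)\asymp e^{\pi V}$. The theorem follows, because
$\log K=\log\log m-\log\log\log m+O(1)$.
\end{proof}

\section{The low frequencies: Proof of Proposition \ref{Low}}\label{LowSec}

We pair $h$ with $-h$, as in \cite[Section 4]{ABL}, and bound each pair by a cosine
majorant. A similar majorant is implicit in \cite[Section 2]{Le}.

\begin{proof}[Proof of Proposition \ref{Low}]
Call the sum $S$. By periodicity and conjugation we may assume that $u=2\pi\alpha$
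lies in $(0,\pi]$, the case $u=0$ being trivial. Put $y_h^\pm=(y_h\pm y_{-h})/2$.
Then $|y_h^+|+|y_h^-|\le1$ and
$$
S=2\sum_{h=1}^k\frac{y_h^-(1-\cos hu)-iy_h^+\sin hu}{h}.
$$
Choose $c,s\ge0$ with $c^2+s^2=1$ and $|S|=c|\re S|+s|\im S|$. Both $c(1-\cos hu)$
and $s|\sin hu|$ are at most $1-c\cos hu$, the first because $c\le1$ and the second
by the Cauchy--Schwarz inequality. Therefore
$$
|S|\le2\sum_{h=1}^k\frac1h-2c\sum_{h=1}^k\frac{\cos hu}{h}.
$$
It remains to check the classical fact that the last sum is bounded below. Its terms
with $h\le1/u$ are positive. The sum of $\cos hu$ over any interval is at most
$1/\sin(u/2)\le\pi/u$ in absolute value, so by partial summation the terms with
$h>1/u$ contribute at least $-\pi$.
\end{proof}

\section{Autocorrelations and the high frequencies: Proof of Proposition
\ref{High}}\label{HighSec}

For real $t\in[1,L]$ let $U(t)=U^+(t)+U^-(t)$, where
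$$
U^\pm(t)=\max_{\alpha\in\mathbb R}\Big|\sum_{1\le h\le t}Y_{\pm h}\,e(\alpha h)\Big|.
$$

\begin{lem}\label{Auto}
If $k\le K/4$, then $\|U(t)\|_{4k}\ll t\big((k/t)^{1/4}+\Delta^{1/(4k)}\big)$.
\end{lem}

\begin{proof}
We treat $U^+$, the argument for $U^-$ being identical. Expanding the square gives
\begin{equation}\label{Square}
U^+(t)^2\le t+2\sum_{1\le d\le t-1}|R_d(\mathbf Y)|,
\quad\text{where}\quad R_d(\mathbf y)=\sum_{1\le h\le t-d}y_hy_{h+d}.
\end{equation}
Now $\ex\big(R_d(\mathbf X)^{2k}\big)$ is the sum of
$\ex\prod_{i=1}^{2k}X_{h_i}X_{h_i+d}$ over $1\le h_1,\dots,h_{2k}\le t-d$. If
$\nu(h)$ denotes the number of $i$ with $h_i=h$, then $X_h$ occurs in this product
with exponent $\nu(h)+\nu(h-d)$. Suppose that some $\nu(h)$ is odd. For the least
such $h$ the exponent is odd, and the expectation vanishes by independence and (b).
In every other tuple the entries can be matched in equal pairs. There are at most
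$1\cdot3\cdots(2k-1)\,t^k\le(kt)^k$ such tuples, and each contributes at most $1$.

The polynomial $R_d^{2k}$ has degree $4k\le K$, and $\ell(R_d^{2k})\le t^{2k}$. Hence
\eqref{Transfer} gives
$$
\|R_d(\mathbf Y)\|_{2k}\le\big((kt)^k+t^{2k}\Delta\big)^{1/(2k)}
\le\sqrt{kt}+t\Delta^{1/(2k)}.
$$
By \eqref{Square} and Minkowski's inequality,
$\|U^+(t)\|_{4k}^2\le3t\big(\sqrt{kt}+t\Delta^{1/(2k)}\big)$. Taking square roots
proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{High}]
By partial summation and the trivial bound $U^\pm(t)\le t$, for every $\alpha$
(including $\alpha=0$) we have
$$
\Big|\sum_{k<h\le L}\frac{Y_{\pm h}\,e(\alpha h)}{h}\Big|
\le2+\int_k^LU^\pm(t)\frac{dt}{t^2}.
$$
Thus $T_k\le8+2\int_k^LU(t)t^{-2}\,dt$. Since
$\Delta^{1/(4k)}\le\Delta^{1/K}\le1/\log m$, Minkowski's inequality and Lemma
\ref{Auto} give
\[
\|T_k\|_{4k}\ll1+\int_k^L\Big(\Big(\frac kt\Big)^{1/4}+\frac{1}{\log m}\Big)
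\frac{dt}{t}\ll1.\qedhere
\]
\end{proof}

\section{A weighted first moment: Proof of Proposition \ref{Weight}}
\label{WeightSec}

For $n\ge1$ put
$$
\mu_n=\ex\Big(\Big(\frac{1+X}{2}\Big)^n\Big)=\ex\Big(\Big(\frac{1-X}{2}\Big)^n\Big),
$$
the two expressions being equal by (b). Jensen's inequality gives $\mu_n\ge2^{-n}$,
and (a) gives $\mu_n\ge\frac12\pr(X>1-1/n)\gg n^{-A}$. Moreover
$\mu_{n+1}\ge\mu_n^{1+1/n}$ by H\"older's inequality, whence
\begin{equation}\label{Ratio}
\frac{\mu_{n+1}}{\mu_n}\ge\mu_n^{1/n}\ge1+\frac{\log\mu_n}{n}\ge1-O(n^{-1/2}).
\end{equation}

\begin{proof}[Proof of Proposition \ref{Weight}]
Let $\HH$ be the set of odd integers $h$ with $|h|\le k$. For $h\in\HH$ put
$n_h=\lfloor\sqrt{k/|h|}\rfloor\ge1$, and note that $\sum_{h\in\HH}n_h\le4k$.
Consider the polynomials
$$
Z(\mathbf y)=\frac1\pi\sum_{\substack{|h|\le L\\ h\text{ odd}}}\frac{y_h}{h}
\qquad\text{and}\qquad
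W(\mathbf y)=\prod_{h\in\HH}\Big(\frac{1+\sgn(h)y_h}{2}\Big)^{n_h}.
$$
Then $Z(\mathbf Y)=F(1/2)$ and $0\le W(\mathbf Y)\le1$, while $\ell(Z)\ll\log m$ and
$\ell(W)\le1$.

We first compute in the random model. By independence,
$\ex W(\mathbf X)=\prod_{h\in\HH}\mu_{n_h}\ge2^{-4k}$, and
$\ex(W(\mathbf X)X_h)=0$ for $h\notin\HH$. For $h\in\HH$ we write
$\sgn(h)X_h=2\cdot\frac{1+\sgn(h)X_h}{2}-1$ and use \eqref{Ratio}. This gives
\begin{align*}
\frac{\ex\big(W(\mathbf X)Z(\mathbf X)\big)}{\ex W(\mathbf X)}
&=\frac1\pi\sum_{h\in\HH}\frac{1}{|h|}\Big(\frac{2\mu_{n_h+1}}{\mu_{n_h}}-1\Big)\\
&\ge\frac1\pi\sum_{h\in\HH}\frac{1-O\big((|h|/k)^{1/4}\big)}{|h|}
=\frac1\pi\log k+O(1).
\end{align*}
Let $v=\frac1\pi\log k-C_2$, with $C_2$ so large that this ratio is at least $v+1$.
Then the polynomial $P=W\cdot(Z-v)$ satisfies $\ex P(\mathbf X)\ge2^{-4k}$.

We now pass to the family. The degree of $P$ is at most $4k+1\le K$, and
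$\ell(P)\Delta\ll(\log m)^{1-K}\le(\log m)^{-4k}$. So for large $m$, \eqref{Transfer}
gives $\ex P(\mathbf Y)\ge2^{-4k-1}$. On the other hand $P(\mathbf Y)\le0$ unless
$Z(\mathbf Y)>v$, in which case $P(\mathbf Y)\le Z(\mathbf Y)-v$. By the
Cauchy--Schwarz inequality,
$$
2^{-4k-1}\le\|Z(\mathbf Y)-v\|_2\;\pr\big(Z(\mathbf Y)>v\big)^{1/2}.
$$
Finally, \eqref{Transfer} shows that
$\|Z(\mathbf Y)\|_2^2\ll\sum_{h\ge1}h^{-2}+\Delta\log^2m\ll1$, and $|v|\ll\log(2k)$.
Hence $\pr(Z(\mathbf Y)>v)\gg2^{-8k}/\log^2(2k)\gg e^{-6k}$.
\end{proof}

This completes the proof of Theorem \ref{Main}.

\section{Application to Kloosterman sums: Proof of Corollary \ref{Kloo}}
\label{KlooSec}

\begin{proof}[Proof of Corollary \ref{Kloo}]
Here $\Omega_p=\Fs$ and $\ta(h)=\Kl_p(a+h)$, where
$\Kl_p(a)=p^{-1/2}\sum_{n\in\Fs}e((an+\overline n)/p)$. These sums are real, and they
lie in $[-2,2]$ by Weil's bound. We quote the following consequence of the work of
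Deligne and Katz. For an absolute constant $C_1$, and for $k$ and $h_1,\dots,h_k$ as
in Assumption II,
$$
\frac{1}{p-1}\sum_{a\in\Fs}\Kl_p(a+h_1)\cdots\Kl_p(a+h_k)
=\ex(X_{h_1}\cdots X_{h_k})+O\big(C_1^kp^{-1/2}\big),
$$
where the $X_h$ are independent with the Sato--Tate density
$\frac{1}{2\pi}\sqrt{4-x^2}$ on $[-2,2]$. See \cite[Section 9]{ABL}, where the
moments are evaluated for each fixed coefficient of $\overline n$, and also
\cite[Section 1.2]{Le}. This density is even and satisfies (a) with $A=3/2$. So
Theorem \ref{Main} applies with $N=2$ and $\eta=1/2$.
\end{proof}

\begin{rem}
Lemma \ref{Auto} also shows that the hypothesis on short sums in \cite{Le} holds
automatically. Indeed, Assumptions I and II with $\eta=1/2$ imply
\begin{equation}\label{Tight}
\frac{1}{|\Omega_m|}\sum_{a\in\Omega_m}\max_{|I|\le m^{5/8}}
\Big|\frac{1}{\sqrt m}\sum_{n\in I}\ph_a(n)\Big|^4\ll m^{-1/8},
\end{equation}
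where $I$ runs over intervals. This is Assumption (Tightness) of \cite{Le} with
$\alpha=4$ and $\delta=1/8$.

To prove \eqref{Tight}, let $j\le n<j'$ be the integers in $I$, and put $H=m^{1/4}$.
The normalized sum over $I$ equals $\sum_{-m/2<h\le m/2}\gamma_hY_h$, where
$\gamma_h=\frac1m\sum_{n\in I}e(-hn/m)\ll m^{-3/8}$. So the terms with $|h|\le H$ or
$h=m/2$ contribute $O(m^{-1/8})$. For the others
$\gamma_h=w(h)\big(e(-hj/m)-e(-hj'/m)\big)$, where $w(t)=1/(m(1-e(-t/m)))$ satisfies
$w(t)\ll1/|t|$ and $w'(t)\ll1/t^2$ for $0<|t|\le m/2$. By partial summation they
contribute
$$
\ll\frac{U(H)}{H}+\frac{U(L)}{L}+\int_H^LU(t)\frac{dt}{t^2}.
$$
This bound does not depend on $I$. By Lemma \ref{Auto} with $k=1$ and
$\Delta=m^{-1/4}$, its $L^4$ norm is $O(m^{-1/16}\log m)$, and \eqref{Tight} follows.
\end{rem}

\begin{thebibliography}{9}

\bibitem{ABL} P. Autissier, D. Bonolis and Y. Lamzouri,
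\emph{The distribution of the maximum of partial sums of Kloosterman sums and other
trace functions}, Compos. Math. 157 (2021), 1610--1651; arXiv:1909.03266.

\bibitem{BGGK} J. Bober, L. Goldmakher, A. Granville and D. Koukoulopoulos,
\emph{The frequency and the structure of large character sums},
J. Eur. Math. Soc. 20 (2018), 1759--1818.

\bibitem{Bo} D. Bonolis,
\emph{On the size of the maximum of incomplete Kloosterman sums},
Math. Proc. Cambridge Philos. Soc. 172 (2022), 563--590.

\bibitem{DZZ} Z. Dong, S. Zhao and G.-L. Zhou,
\emph{Distribution of large zeta sums}, preprint (2026), arXiv:2612.18715.

\bibitem{IM} K. It\^o and H. P. McKean,
\emph{Diffusion processes and their sample paths}, Springer, Berlin, 1965.

\bibitem{KoSa} E. Kowalski and W. Sawin,
\emph{Kloosterman paths and the shape of exponential sums},
Compos. Math. 152 (2016), 1489--1516.

\bibitem{La} Y. Lamzouri,
\emph{On the distribution of the maximum of cubic exponential sums},
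J. Inst. Math. Jussieu 19 (2020), 1259--1286.

\bibitem{Le} K. Lebreton,
\emph{The distribution and the structure of the maximum of partial sums in families
of trace functions}, preprint (2026), arXiv:2608.04249.

\bibitem{So} K. Soundararajan,
\emph{Extreme values of zeta and $L$-functions}, Math. Ann. 342 (2008), 467--486.

\end{thebibliography}

\end{document}
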